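\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\e{\varepsilon}
\def\rr{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\loc{{\rm loc}}
\def\capa{{\rm cap}}
\def\wto{\rightharpoonup}
\numberwithin{equation}{section}

\title{Limits of Hessian equations with arbitrary obstacles\\ and in arbitrarily perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We determine all the limits of obstacle problems for the $k$-Hessian operator $F$ in $\rr^n$, $1\le k\le n/2$, when the obstacles are only assumed to be lower semicontinuous and uniformly bounded from below. Up to subsequences, the constraint is replaced in the limit by an absorption term $g(x,u)^k\lambda$, where the measure $\lambda$ vanishes on sets of zero Hessian capacity and $g(x,\cdot)$ is convex, nondecreasing and possibly infinite. Conversely, every such term which vanishes below the common lower bound is a limit of obstacles. When a fixed datum $\psi$ is imposed on an arbitrary sequence of closed holes, the limit term is $(u-\psi)_+^k\mu$, with $\mu$ independent of all the data. This extends the theorems of De Giorgi--Dal Maso--Longo, Cioranescu--Murat and Dal Maso--Mosco to a class of fully nonlinear degenerate elliptic equations. The convexity of $g$ follows from a Minkowski type inequality for concentrating Hessian measures.

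\section{Introduction}

Constraints imposed on sets with a fine structure often disappear in the limit and leave a lower order term in the equation. The best known example is the Poisson equation with the condition $u=0$ on many small holes, whose solutions converge to those of
\begin{equation}\label{CM}
\Delta u=f+u\,\mu,
\end{equation}
where $\mu$ is the asymptotic density of capacity of the holes \cite{MK,CM}. Dal Maso and Mosco \cite{DMo} proved that no geometric assumption is needed. Every sequence of perforations leads to \eqref{CM} along a subsequence, and every nonnegative measure which vanishes on polar sets can occur. Dal Maso and Murat \cite{DMu} extended the theory to homogeneous monotone operators such as the $p$-Laplacian.

The corresponding question for unilateral constraints $u\le\psi_j$ was studied by Carbone and Colombini \cite{CC}, De Giorgi, Dal Maso and Longo \cite{DDL,DL}, and Attouch and Picard \cite{AP}. Their integral representation theorems show that the limit equation has the form
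\begin{equation}\label{DDL}
\Delta u=f+g(x,u)\,\lambda,
\end{equation}
with $\lambda$ a measure and $g(x,\cdot)$ nondecreasing.

Much less is known for fully nonlinear equations. The viscosity method of Caffarelli and Lee \cite{CL} (see also \cite{KLLY}) deals with periodic holes and uniformly elliptic operators. It does not cover the $k$-Hessian operator
$$
F[u]=S_k(D^2u),
$$
the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. For $k\ge2$ this operator is elliptic only on the cone of $k$-convex functions, and not uniformly so. Hessian equations have a well developed potential theory, due to Trudinger and Wang \cite{TW2,TW3} and Labutin \cite{L}, and their homogenization with a periodic right-hand side has recently been studied in \cite{JLTT}. To our knowledge, the limit problem in perforated domains has not been determined for any $2\le k\le n/2$, even for a periodic array of balls.

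In this paper we solve this problem for arbitrary holes and arbitrary obstacles. Theorem \ref{th:comp} states that every sequence of lower semicontinuous obstacles which is bounded from below has a subsequence whose limit problem is
\begin{equation}\label{limit}
F[u]=\nu+g(x,u)^k\lambda,\qquad g(x,\cdot)\ \text{convex and nondecreasing}.
\end{equation}
The pair $(\lambda,g)$ does not depend on the source $\nu$ or on the boundary values, and a residual constraint is present where $g$ is infinite. Theorem \ref{th:dens} states that every such pair occurs, so that the set of limit problems is described exactly. For $k=1$ these two results say that the equations \eqref{DDL} which actually come from obstacles are those with a \emph{convex} nonlinearity, a statement that we have not found in the literature. In Theorem \ref{th:holes} we treat perforated domains. There the extra term is $(u-\psi)_+^k\mu$, and $\mu$ is computed from a single auxiliary problem. The critical size and the value of $\mu$ for periodic balls are given in Theorem \ref{th:per}.

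As regards the proofs, we isolate the effect of the obstacles by means of capacitary problems with constant outer data. For perforated media this is done in \cite{AB}, and in \cite{AGL} for nonlocal energies, by modifying the functions with cut-offs around the holes. A cut-off destroys $k$-convexity, so we join two functions by taking their maximum. Together with the weak continuity of Hessian measures \cite{TW2}, this allows us to compare the reactions of the same obstacles on two different sequences (Lemma \ref{stab}), and accounts for the monotonicity of $g$. Convexity needs a further argument, because $S_k^{1/k}$ is concave on its cone. In Theorem \ref{mink} we show that the part of the Hessian measure which concentrates on the obstacles satisfies an inequality in the opposite direction.

Weak continuity under $L^1$ convergence is essential to the method, which therefore does not apply to the complex Monge--Amp\`ere operator. We also leave aside rates of convergence and obstacles without a common lower bound.

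\section{Notation}

We fix integers $n\ge2$ and $1\le k\le n/2$, and a bounded open set $\Omega\subset\rr^n$ with Lipschitz boundary. The letters $U$ and $B$ denote open sets and open balls. The function $I_K$ equals $0$ on $K$ and $+\infty$ elsewhere. We set $t_+=\max\{t,0\}$, $1/0=+\infty$ and $0\cdot\infty=0$. Measures are nonnegative Borel measures unless otherwise stated. We write ``$\sigma\le\tau$ on $E$'' for the inequality between their restrictions to $E$, and $\sigma_j\wto\sigma$ for convergence against continuous functions with compact support.

A $C^2$ function is $k$-convex if $S_i(D^2u)\ge0$ for $i=1,\dots,k$. A general $k$-convex function is a locally integrable function which is locally a decreasing limit of smooth $k$-convex functions. Such functions are subharmonic, and are defined at every point. We denote by $\Phi(U)$ the set of \emph{locally bounded} $k$-convex functions in $U$. We say that $u_j\to u$ in $\Phi(U)$ if the sequence is locally uniformly bounded and converges in $L^1_{\loc}(U)$.

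The symbol $F[u]$ denotes the Hessian measure of \cite{TW2}, which equals $S_k(D^2u)\,dx$ for smooth $u$. For a Borel set $E\subset B$ we set
$$
\capa(E,B):=\sup\{F[w](E):\ w\in\Phi(B),\ -1\le w\le0\}.
$$
A Borel set $E$ is \emph{negligible} if $\capa(E\cap B,B)=0$ for all balls $B$, and ``q.e.'' means outside a negligible set. A measure is \emph{diffuse} if it vanishes on negligible sets. Lebesgue measure and the measures $F[w]$, $w\in\Phi(U)$, are diffuse.

\section{Setting of the problem and main results}

Fix $\ell\in C(\overline\Omega)$. An \emph{obstacle} is a lower semicontinuous function $\psi:\Omega\to(-\infty,+\infty]$ with $\psi\ge\ell$. Given $U\subset\Omega$ and a Radon measure $\nu$ on $U$, the associated set of subsolutions is
$$
S_\psi(U,\nu):=\{u\in\Phi(U):\ F[u]\ge\nu,\ u\le\psi\ \text{q.e.\ in }U\}.
$$
A \emph{relaxed obstacle} is a pair $P=(\lambda,g)$, where $\lambda$ is a finite diffuse measure on $\Omega$ and $g:\Omega\times\rr\to[0,+\infty]$ is a Borel function such that, for every $x\in\Omega$,
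\begin{itemize}
\item[({\bf C})] {\bf (convexity)} $g(x,\cdot)$ is convex and lower semicontinuous;
\item[({\bf Z})] {\bf (lower bound)} $g(x,t)=0$ for $t\le\ell(x)$.
\end{itemize}
In particular $g(x,\cdot)$ is nondecreasing and continuous from the left. We set
$$
S_P(U,\nu):=\{u\in\Phi(U):\ F[u]\ge\nu+g(x,u)^k\lambda\ \text{in }U\}.
$$

Let $(\psi_j)$ be a sequence of obstacles and let $\varphi\in C(\partial\Omega)$. We say that $u$ has boundary values $\varphi$ if $u(x)\to\varphi(y)$ as $x\to y$, for every $y\in\partial\Omega$. The datum $(\varphi,\nu)$ is \emph{admissible} if some $\underline u\in\bigcap_jS_{\psi_j}(\Omega,\nu)$ has boundary values $\varphi$. In this case, by Lemma \ref{env} below, there is a largest $u_j\in S_{\psi_j}(\Omega,\nu)$ with boundary values $\varphi$, and it solves the obstacle problem
\begin{equation}\label{obst}
u_j\le\psi_j\ \text{q.e.},\qquad F[u_j]\ge\nu\ \text{in }\Omega,\qquad F[u_j]=\nu\ \text{in }\{u_j<\psi_j\}.
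\end{equation}

\begin{definition}\label{def}
The obstacles $\psi_j$ \emph{converge} to the relaxed obstacle $P$ if the following hold.
\begin{itemize}
\item[(a)] For all $U$ and $\nu$, if $w_j\in S_{\psi_j}(U,\nu)$ and $w_j\to w$ in $\Phi(U)$ along a subsequence, then $w\in S_P(U,\nu)$.
\item[(b)] For all $U$ and $\nu$, every $w\in S_P(U,\nu)$ and every ball $B\subset\subset U$, there are $w_j\in S_{\psi_j}(B,\nu)$ with $w_j\to w$ in $\Phi(B)$.
\item[(c)] For every admissible datum, the solutions $u_j$ converge in $\Phi(\Omega)$, and their limit $u$ is the largest element of $S_P(\Omega,\nu)$ with boundary values $\varphi$.
\end{itemize}
\end{definition}

By (a) and (b), the sets $S_P(U,\nu)$ are determined by the sequence. Our main results are the following.

\begin{theorem}[Compactness]\label{th:comp}
Every sequence of obstacles has a subsequence which converges to a relaxed obstacle $P=(\lambda,g)$. Moreover $P$ can be chosen so that, with $\chi(x):=\sup\{t:g(x,t)<+\infty\}$, the function $u$ in {\rm(c)} is the unique element of $S_P(\Omega,\nu)$ with boundary values $\varphi$ such that
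\begin{equation}\label{eq}
u\le\chi\ \text{ in }\Omega,\qquad F[u]=\nu+g(x,u)^k\lambda\ \text{ on }\{u<\chi\}.
\end{equation}
\end{theorem}

\begin{theorem}[Density]\label{th:dens}
Every relaxed obstacle is the limit of a sequence of obstacles, each of which is $+\infty$ outside a finite union of disjoint closed balls contained in $\Omega$.
\end{theorem}

Let $\mathcal M$ be the class of measures $\mu=c^k\lambda$, with $\lambda$ finite and diffuse and $c:\Omega\to[0,+\infty]$ a Borel function. For $\psi\in C(\overline\Omega)$ we denote by $P(\mu,\psi)$ the relaxed obstacle $(\lambda,c(x)(t-\psi(x))_+)$, with $\ell=\psi$. Its subsolutions are defined by $F[u]\ge\nu+(u-\psi)_+^k\mu$.

Let $K_j$ be relatively closed subsets of $\Omega$ and let $q(x):=|x|^2$. We denote by $p_j\ge q$ the solution corresponding to the obstacle $q+I_{K_j}$ and to the datum $(q,0)$. The sequence $(p_j)$ is uniformly bounded, so it always has a convergent subsequence.

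\begin{theorem}[Perforated domains]\label{th:holes}
Assume that $p_j\to p$ in $\Phi(\Omega)$ and set
\begin{equation}\label{mu}
z:=p-q,\qquad \mu:=z^{-k}F[p]\in\mathcal M.
\end{equation}
Then, for every $\psi\in C(\overline\Omega)$, the obstacles $\psi+I_{K_j}$ converge to $P(\mu,\psi)$, and the function $u$ in {\rm(c)} satisfies
\begin{equation}\label{eqholes}
u\le\psi\ \text{ on }\{z=0\},\qquad F[u]=\nu+(u-\psi)_+^k\mu\ \text{ on }\{z>0\}.
\end{equation}
Conversely, for every $\mu_0\in\mathcal M$ there are finite unions of disjoint closed balls $K_j\subset\Omega$ such that $\psi+I_{K_j}$ converges to $P(\mu_0,\psi)$ for every $\psi\in C(\overline\Omega)$.
\end{theorem}

\begin{remark}
If $\psi$ is $k$-convex and $F[\psi]\ge\nu$, the datum $(\psi,\nu)$ is admissible for any choice of the holes. Then $u_j\ge\psi$, so $u_j$ solves the Dirichlet problem $F[u_j]=\nu$ in $\Omega\setminus K_j$, with $u_j=\psi$ on $\partial\Omega$ and q.e.\ on $K_j$. For $k=1$ the function $p_j-q$ is a multiple of the torsion function of $\Omega\setminus K_j$. The idea of recovering $\mu$ from this function is due to \cite{DG,DMu}.
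\end{remark}

\begin{remark}
Condition ({\bf C}) is a true restriction, since by (a) and (b) the limit sets of subsolutions are convex. Let $\lambda=dx$, and let $g=g(t)$ be finite and continuous, with $2g(\frac{t_0+t_1}2)>g(t_0)+g(t_1)$. For small $\e>0$ the two functions $t_i+\frac12\binom nk^{-1/k}(g(t_i)+\e)|x-x_0|^2$ satisfy $F[u]\ge g(u)^k$ near $x_0$, while their average does not. Hence this equation is not a limit of obstacle problems.
\end{remark}

\section{Preliminary results}

\noindent{\bf Hessian measures}
\medskip

\noindent We shall use the following known facts.
\begin{itemize}
\item[(P1)] (\cite[Section 2]{TW2}, \cite[Theorem 4.1.9]{H}.) The set $\Phi(U)$ is a convex cone, stable under maxima. Radial mollifications of $u\in\Phi(U)$ are $k$-convex and decrease to $u$; hence an inequality $u\le v$ a.e., with $v$ continuous or $k$-convex, holds everywhere. If $B\subset\subset U$, $v\in\Phi(B)$, $v\ge u$, and $\limsup_{x\to y}v(x)\le u(y)$ for $y\in\partial B$, then replacing $u$ by $v$ in $B$ gives an element of $\Phi(U)$. Locally uniformly bounded sequences have subsequences which converge in $\Phi(U)$. Finally Hartogs' lemma holds: if $u_j\to u$, $K\subset U$ is compact and $f\in C(K)$, then $\limsup_j\max_K(u_j-f)\le\max_K(u-f)$.
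\item[(P2)] (\cite[Theorem 1.1]{TW2}.) If $k$-convex functions $u_j$ converge in $L^1_\loc$ to a $k$-convex function $u$, then $F[u_j]\wto F[u]$.
\item[(P3)] (\cite{G,TW3}.) Let $F[u_1,\dots,u_k]$ be the symmetric multilinear form obtained from $F$ by polarization. For smooth functions it equals ${\rm div}(T[u_2,\dots,u_k]\nabla u_1)$, where the matrix $T$ is symmetric, and is nonnegative if its arguments are $k$-convex. For $k$-convex arguments, $F[u_1,\dots,u_k]$ is a nonnegative measure, bounded by $F[u_1+\dots+u_k]$ and weakly continuous as in (P2). In particular $F[u+v]\ge F[u]+F[v]$.
\item[(P4)] (Quasicontinuity, \cite{TW3,L}.) If $u\in\Phi(U)$, $B\subset\subset U$, $K\subset B$ is compact and $\e>0$, there is an open set $O\subset B$ with $\capa(O,B)<\e$ such that the restriction of $u$ to $K\setminus O$ is continuous. By subadditivity, one set $O$ can be chosen for countably many functions.
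\item[(P5)] (\cite{CNS}.) If $f,\varphi\in C^\infty(\overline B)$ and $f>0$, there is a $k$-convex $u\in C^\infty(\overline B)$ with $S_k(D^2u)=f$ in $B$ and $u=\varphi$ on $\partial B$.
\item[(P6)] (\cite{TW3,L}.) Every finite measure with compact support in $B$ is equal to $F[u]$ for some $k$-convex $u\le0$ in $B$. If $u\le0$ is $k$-convex in $B_{4R}(x)$ and $\sigma=F[u]$, then, with $C=C(n,k)$,
$$
C^{-1}W^{R/8}_\sigma(x)\le-u(x)\le C\Big(\inf_{B_R(x)}(-u)+W^{2R}_\sigma(x)\Big),\qquad
W_\sigma^R(x):=\int_0^R\Big(\frac{\sigma(B_r(x))}{r^{n-2k}}\Big)^{1/k}\frac{dr}r .
$$
\end{itemize}

The next three lemmas are counterparts of familiar results of pluripotential theory \cite{BT1,BT2,Ce}. We include the proofs, which follow the same lines.

\begin{lemma}\label{qc}
Let $\sigma_j\wto\sigma$ in $U$, where $\sigma_j\le F[w_j]$ and $(w_j)\subset\Phi(U)$ is locally uniformly bounded. Let $u^i_j\in\Phi(U)$ decrease to $u^i\in\Phi(U)$ for $i=1,\dots,N$ (constant sequences are allowed), and let $\zeta$ be continuous. Then
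$$
\zeta(x,u_j^1,\dots,u^N_j)\,\sigma_j\wto\zeta(x,u^1,\dots,u^N)\,\sigma.
$$
\end{lemma}
\begin{proof}
Call $f_j$ and $f$ the two densities, and consider a test function supported in a compact subset $K$ of a ball $B\subset\subset U$. By (P1) and (P2), $\sigma\le F[w]$ for some $w\in\Phi(U)$. Hence $\sigma_j$ and $\sigma$ are bounded on $B$ by $C\capa(\cdot,B)$. Choose $O$ as in (P4) for all the functions $u^i_j,u^i$. By Dini's theorem $f_j\to f$ uniformly on $K\setminus O$. We may therefore replace $f_j$ and $f$ by a continuous extension of $f|_{K\setminus O}$ with the same bound, at the cost of an error $C\e+o(1)$ in the integrals. Since $\e$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{comp}
Let $u,v\in\Phi(U)$.
\begin{itemize}
\item[\rm(i)] $F[\max\{u,v\}]=F[u]$ on $\{u>v\}$.
\item[\rm(ii)] If $\{u<v\}\subset\subset U$, then $F[v](\{u<v\})\le F[u](\{u\le v\})$.
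\item[\rm(iii)] If $U$ is bounded, $\liminf_{x\to\partial U}(u-v)\ge0$, and $F[u]\le F[v]$ on $\{u<v\}$, then $v\le u$ in $U$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $u_j\downarrow u$ be mollifications. The set $\{u_j>v\}$ is open and contains $\{u>v\}$, so $(u-v)_+F[\max\{u_j,v\}]=(u-v)_+F[u_j]$. We pass to the limit by Lemma \ref{qc}.

(ii) Let $\eta\in C_c(U;[0,1])$ be equal to $1$ near the closure of $\{u<v\}$. By the divergence structure in (P3) and by mollification, $\int\eta\,dF[\max\{u,v\}]=\int\eta\,dF[u]$. By (i), the left-hand side is at least $F[v](\{u<v\})+\int_{\{u>v\}}\eta\,dF[u]$.

(iii) Let $v_\e:=v+\e(|x|^2-R^2)$, where $|x|^2-R^2\le-1$ in $U$. The set $\{u\le v_\e\}$ is relatively compact in $U$ and contained in $\{u<v\}$. By (P3), (ii) and the hypothesis,
$$
F[v](\{u<v_\e\})+\e^k|\{u<v_\e\}|\le F[u](\{u\le v_\e\})\le F[v](\{u\le v_\e\}).
$$
The sets $\{u=v_\e\}$ are pairwise disjoint, so all but countably many of them are $F[v]$-null. For the corresponding $\e$ we get $v_\e\le u$ a.e., and we conclude by (P1).
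\end{proof}

\begin{lemma}\label{conv}
Let $u_j\to u$ in $\Phi(U)$, and let $w_j\in\Phi(U)$ decrease to $w\in\Phi(U)$. Then $\int_K|u_j-u|\,dF[w_j]\to0$ for every compact set $K\subset U$.
\end{lemma}
\begin{proof}
The statement is local. We may assume that $K=\overline B_{R/2}$, $B_R\subset\subset U$, and that all the functions lie between $-M$ and $-1$ in $B_R$. Let $\rho:=A(|x|^2-R^2)$ with $3AR^2>4M$. We replace each function by its maximum with $\rho$ in $B_R$, and by $\rho$ outside $B_R$. Nothing changes near $K$. Denoting repeated arguments by exponents, we have
$$
F[w_j]=F[\rho]+\sum_{i=0}^{k-1}F[w_j-\rho,w_j^i,\rho^{k-1-i}].
$$
Two integrations by parts, justified by mollification and Lemma \ref{qc}, give
$$
\int(u_j-u)\,dF[w_j]=\int(u_j-u)\,dF[\rho]+\sum_{i=0}^{k-1}\int(w_j-\rho)\,d\big(F[u_j,w_j^i,\rho^{k-1-i}]-F[u,w_j^i,\rho^{k-1-i}]\big).
$$
The two mixed measures have the same weak limit, so the right-hand side tends to $0$ by Lemma \ref{qc}. By Hartogs' lemma, $(u_j-u)_+\to0$ uniformly on every compact set on which $u$ is continuous. Hence (P4) gives $\int(u_j-u)_+\,dF[w_j]\to0$, and the lemma follows.
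\end{proof}

We record two consequences of the case $w_j=w$. First, a constraint $u_j\le\psi$ q.e., with $\psi$ fixed, is preserved under convergence in $\Phi(U)$. Second, $\{u=-\infty\}$ is negligible for every $k$-convex $u\le0$, because $\max\{u/j,-1\}\to0$ in $\Phi(U)$.

\medskip
\noindent{\bf Envelopes and diffuse measures}

\begin{lemma}\label{env}
Let $U$ be bounded, let $h$ be bounded and harmonic in $U$, and let $\psi$ be lower semicontinuous in $U$. Assume that the class $\{v\in S_\psi(U,\nu):v\le h\}$ contains a bounded function $\underline u$. Then it has a largest element $u$, and $F[u]=\nu$ in the open set $\{u<\psi\}$.
\end{lemma}
\begin{proof}
If $v,v'$ belong to the class, Lemma \ref{comp}(i) gives $F[\max\{v,v'+\e\}]\ge\nu$ whenever $\nu(\{v=v'+\e\})=0$. Letting $\e\to0$, we see that the class is stable under maxima. Its elements above $\underline u$ form a compact subset of $L^1(U)$, and one which maximizes $\int_Uv\,dx$ is the largest element $u$.

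Let $u(x_0)<c<\psi(x_0)$. Choose balls $B\subset\subset B'\subset\subset U$ centred at $x_0$, with $u<c<\psi$ on $\overline{B'}$ and $\nu(\partial B)=0$. Let $u_\e$ be the mollification of $u$ at scale $\e$, plus $\e|x|^2$. Given $f\in C^\infty(\overline B)$ with $0<f\le1$, use (P5) to solve $F[v]=fF[u_\e]$ in $B$, $v=u_\e$ on $\partial B$. Then $u_\e\le v\le\max_{\partial B}u_\e$ by Lemma \ref{comp}(iii) and the maximum principle, and $v$ extends by $u_\e$ to an element of $\Phi(B')$.

We now let $\e\to0$, and then let $f$ tend to the density $d\nu/dF[u]$ in $L^1(B;F[u])$, taking subsequences. We obtain $\tilde u\in\Phi(U)$ with $\tilde u\ge u$, $\tilde u=u$ outside $\overline B$, and $F[\tilde u]=\nu$ in $B$. By the maximum principle $\tilde u\le h$, and $\tilde u\le c$ in $B'$. Thus $\tilde u$ belongs to the class, and $\tilde u=u$.
\end{proof}

The solutions in \eqref{obst} are obtained by taking as $h$ the harmonic extension of $\varphi$.

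\begin{lemma}\label{diffuse}
Every finite diffuse measure $\lambda$ on $\Omega$ is absolutely continuous with respect to $F[w]$, for some bounded $k$-convex function $w$ in a neighbourhood of $\overline\Omega$.
\end{lemma}
\begin{proof}
We apply (P6) in a large ball. For a finite measure $\sigma$, finiteness and boundedness of $W^R_\sigma$ do not depend on $R$. If $F[u]=\lambda$, then $\Omega\cap\{W^1_\lambda=+\infty\}\subset\{u=-\infty\}$ is $\lambda$-null. So $\lambda$ is concentrated on countably many compact sets $A_i$, on each of which $W_\lambda^1$ is bounded.

Let $\sigma_i$ be the restriction of $\lambda$ to $A_i$. If $x'$ is a point of $A_i$ nearest to $x$, then $\sigma_i(B_r(x))\le\lambda(B_{2r}(x'))$. Hence $W^1_{\sigma_i}$ is bounded in $\rr^n$, and by (P6) we have $\sigma_i=F[w_i]$ with $w_i$ locally bounded. It suffices to take $w=\sum_i\e_iw_i$, with $\e_i>0$ so small that the series converges uniformly near $\overline\Omega$; indeed $F[w]\ge\e_i^k\sigma_i$ for all $i$.
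\end{proof}

\section{Minkowski type inequality}

This section contains the two estimates from which the structure of the limit problem is deduced. The first one compares the Hessian measures of two sequences.

\begin{lemma}\label{stab}
Let $u_j\to u$ and $v_j\to v$ in $\Phi(U)$. Let $\nu$ and $\tau_j$ be measures with $\nu\le F[u_j]$, $\tau_j\le F[v_j]$ and $\tau_j\wto\tau$. If $F[u_j]\ge\nu+\tau_j$ on $\{u_j>v_j\}$ for every $j$, then
$$
F[u]\ge\nu+\tau\quad\text{on }\{u>v\}.
$$
In particular, this holds if each $\tau_j$ is concentrated on $\{u_j\le v_j\}$.
\end{lemma}
\begin{proof}
For all but countably many $\e>0$ we have $\tau_j(\{u_j=v_j+\e\})=0$ for every $j$. We apply Lemma \ref{comp}(i) on $\{u_j>v_j+\e\}$ and on $\{u_j<v_j+\e\}$, and get
$$
F[\max\{u_j,v_j+\e\}]\ge\tau_j+\mathbf 1_{\{u_j>v_j+\e\}}\,\nu .
$$
Since $\nu\le F[u_1]$, by Lemma \ref{conv} we may assume that $u_j\to u$ and $v_j\to v$ $\nu$-a.e. Then (P2) and Fatou's lemma give $F[\max\{u,v+\e\}]\ge\tau+\mathbf 1_{\{u>v+\e\}}\nu$. On $\{u>v+\e\}$ the left-hand side equals $F[u]$. We conclude by letting $\e\to0$.
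\end{proof}

The following convexity property of the total mass is the analogue of an inequality of Cegrell \cite{Ce} for plurisubharmonic functions.

\begin{lemma}\label{mass}
Let $B=B_R(y)$, $\rho=A(|x-y|^2-R^2)$ with $A>0$, and let $a,b\in\Phi(B)$ satisfy $\rho\le a,b\le0$. Then, for $0<\theta<1$,
$$
F[a+b](B)\le\theta^{1-k}F[a](B)+(1-\theta)^{1-k}F[b](B).
$$
\end{lemma}
\begin{proof}
We may assume $k\ge2$. Extend $a$ and $b$ by $\rho$ to elements of $\Phi(\rr^n)$. By homogeneity it suffices to prove that the signed measure
$$
\Lambda:=\theta F[a]+(1-\theta)F[b]-F[\theta a+(1-\theta)b],
$$
which is supported in $\overline B$, satisfies $\Lambda(B)\ge0$.

We claim that $\int h\,d\Lambda\le0$ for every convex function $h$ on $\rr^n$. By mollification we may assume that $a,b,h$ are smooth and that $d:=a-b$ has compact support. Let $w_s:=b+sd$ and $G(s):=-\int h\,d(F[w_s]-F[b])$ for $s\in[0,1]$. By (P3),
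$$
\frac{G''(s)}{k(k-1)}=-\int h\,F[d,d,w_s^{k-2}]\,dx=-\int d\,F[d,h,w_s^{k-2}]\,dx=\int T[h,w_s^{k-2}]\nabla d\cdot\nabla d\,dx\ge0 .
$$
Since $G(0)=0$, we get $G(\theta)\le\theta G(1)$, which is the claim. We now take $h=\max\{\rho/\e,-1\}$, which vanishes on $\partial B$, and let $\e\to0$.
\end{proof}

\begin{theorem}[Minkowski type inequality]\label{mink}
Let $a_j\to a$, $b_j\to b$ and $v_j\to v$ in $\Phi(U)$. Let $\tau_j\le F[v_j]$ be concentrated on $\{a_j+b_j\le v_j\}$, and let $\tau_j\wto\tau$. Then, for $0<\theta<1$,
\begin{equation}\label{minkineq}
\tau\le\theta^{1-k}F[a]+(1-\theta)^{1-k}F[b]\quad\text{on }\{a+b>v\}.
\end{equation}
\end{theorem}

Optimizing in $\theta$, we may write \eqref{minkineq} as $\tau^{1/k}\le F[a]^{1/k}+F[b]^{1/k}$, in terms of the densities with respect to any measure that dominates all three.

\begin{proof}
Let $\sigma$ be the right-hand side of \eqref{minkineq}. Since $v$ is upper semicontinuous, $\{a+b>v\}$ is covered by countably many sets $B\cap\{a>s,\ b>t\}$, where $B\subset\subset U$ and $v<s+t$ on $\overline B$. We fix one of them, and we fix $s'>s$, $t'>t$ and a compact set $D\subset B$. By (P4), there is an open set $O$ with $\capa(O,B)<\e$ such that $a,b$ and all the $a_j,b_j$ are continuous on $D\setminus O$. The set
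$$
E:=\{x\in D\setminus O:\ a(x)\ge s',\ b(x)\ge t'\}
$$
is compact.

Let $\alpha_j$ be the largest element of $\Phi(B)$ such that $\alpha_j\le s$ in $B$ and $\alpha_j\le a_j$ q.e.\ on $E$. It exists by Lemma \ref{env}, and $\alpha_j\ge s+\rho$, with $\rho$ as in Lemma \ref{mass} and $A$ independent of $j$. The measure $F[\alpha_j]$ is concentrated on $E\cap\{a_j\le\alpha_j\}$. If $\alpha$ is the limit of a subsequence of $(\alpha_j)$, then $\alpha\le s<a$ on $E$, and Lemma \ref{stab} gives $F[\alpha]\le F[a]$ on $E$. All the measures $F[\alpha_j]$ are supported in the compact set $E$, so
$$
\limsup_jF[\alpha_j](B)\le F[a](E).
$$
We define $\beta_j$ in the same way from $b_j$ and $t$, and get $\limsup_jF[\beta_j](B)\le F[b](E)$.

By Hartogs' lemma there is $\eta>0$ such that $v_j\le s+t-2\eta$ on $\overline B$ for large $j$. Hence $\{\alpha_j+\beta_j<v_j+\eta\}$ is relatively compact in $B$. This set contains $\tau_j$-almost every point of $E$, because $\tau_j$ is diffuse. Lemma \ref{comp}(ii) yields $\tau_j(E)\le F[\alpha_j+\beta_j](B)$. Applying Lemma \ref{mass} to $\alpha_j-s$ and $\beta_j-t$, we obtain $\limsup_j\tau_j(E)\le\sigma(E)$. Since $\tau_j(O)\le C\e$ and $\e$ is arbitrary,
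\begin{equation}\label{almost}
\limsup_j\tau_j(D\cap\{a\ge s',\ b\ge t'\})\le\sigma(D).
\end{equation}

Let $\zeta:\rr^2\to[0,1]$ be continuous and supported in $[s',\infty)\times[t',\infty)$. By Lemma \ref{qc}, $\zeta(a,b)\tau_j\wto\zeta(a,b)\tau$. Thus \eqref{almost} gives $\int_{{\rm int}\,D}\zeta(a,b)\,d\tau\le\sigma(D)$ for every compact set $D\subset B$. Letting $D$ run through shrinking neighbourhoods of a compact set, we find $\zeta(a,b)\tau\le\sigma$ in $B$. Finally we let $s'\downarrow s$, $t'\downarrow t$, and let $\zeta$ increase to the characteristic function of $(s,\infty)\times(t,\infty)$.
\end{proof}

\section{Supporting results}

\subsection{A countable family of capacitary problems}

Let $(B_m,t_m)$, $m\in\mathbb N$, enumerate the pairs formed by a ball $B_m=B_{R_m}(y_m)\subset\subset\Omega$ with rational centre and radius, and by a rational number $t_m$. Let $B_m'$ be the concentric ball of radius $R_m/2$. Given an obstacle $\psi$, let $v_m[\psi]$ be the largest element of $\Phi(B_m)$ such that $v_m[\psi]\le t_m$ in $B_m$ and $v_m[\psi]\le\psi$ q.e.\ on $\overline{B_m'}$. By Lemma \ref{env}, $F[v_m[\psi]]$ is concentrated on $\overline{B'_m}\cap\{v_m[\psi]\ge\psi\}$. Moreover
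\begin{equation}\label{barrier}
t_m+A_m(|x-y_m|^2-R_m^2)\le v_m[\psi]\le t_m,
\end{equation}
where $A_m$ depends only on $m$ and $\ell$.

We set $V[\psi]:=(v_m[\psi])_m$, and denote by $\mathcal V$ the closure of the set of these families in $\prod_mL^1(B_m)$. It is a compact metrizable space. If $V=(v_m)\in\mathcal V$, then $v_m\in\Phi(B_m)$ satisfies \eqref{barrier} and $F[v_m]$ is supported in $\overline{B'_m}$. We define
$$
S_V(U,\nu):=\{w\in\Phi(U):\ F[w]\ge\nu+F[v_m]\ \text{on }U\cap B_m\cap\{w>v_m\}\ \text{for all }m\}.
$$

\begin{lemma}\label{rich}
Let $w\in S_V(U,\nu)$, $x\in U$ and $s<s'\le w(x)$. Then there is $m$ such that $x\in B_m'$ and $s<v_m(x)<s'$.
\end{lemma}
\begin{proof}
Choose $c>0$ with $s<w(x)-c<s'$. By upper semicontinuity there is $m$ such that $x\in B'_m$, $B_m\subset\subset U$, and $w-c<t_m<s'$ in $B_m$. We have $F[v_m]\le F[w]$ on $\{v_m<w-c\}$. By \eqref{barrier} and Lemma \ref{comp}(iii), $w-c\le v_m\le t_m$ in $B_m$.
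\end{proof}

We say that $V$ \emph{represents} the relaxed obstacle $P=(\lambda,g)$ if
\begin{itemize}
\item[(R1)] $F[v_m]\ge g(x,v_m)^k\lambda$ in $B_m'$ for every $m$;
\item[(R2)] $S_P(U,\nu)\subset S_V(U,\nu)$ for all $U$ and $\nu$.
\end{itemize}
In this case
\begin{equation}\label{same}
S_P(U,\nu)=S_V(U,\nu)\quad\text{for all }U\text{ and }\nu.
\end{equation}
Indeed, if $w\in S_V(U,\nu)$, then $F[w]\ge\nu+g(x,v_m)^k\lambda$ on $E_m:=U\cap B'_m\cap\{v_m<w\}$. By Lemma \ref{rich} and the left continuity of $g$, the sets $E_m$ cover $U$ and $\sup_m\mathbf 1_{E_m}g(x,v_m)=g(x,w)$.

\begin{lemma}\label{twosides}
Let $V[\psi_j]\to V$ and $u_j\to u$ in $\Phi(U)$, with $F[u_j]\ge\nu$.
\begin{itemize}
\item[\rm(i)] If $u_j\le\psi_j$ q.e., then $u\in S_V(U,\nu)$.
\item[\rm(ii)] If $F[u_j]=\nu$ in $\{u_j<\psi_j\}$, then $F[u]\le\nu+F[v_m]$ on $U\cap B'_m\cap\{u<v_m\}$ for every $m$. Moreover $F[u]\le F[w]$ on $\{u<w\}$ for every $w\in S_V(U,\nu)$.
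\end{itemize}
\end{lemma}
\begin{proof}
In case (i), the measure $F[v_m[\psi_j]]$ is concentrated, in $U\cap B_m$, on $\{u_j\le v_m[\psi_j]\}$. So Lemma \ref{stab} applies.

In case (ii), the measure $F[u_j]-\nu$ is concentrated, in $U\cap B_m'$, on $\{v_m[\psi_j]\le u_j\}$. Lemma \ref{stab}, with the two sequences exchanged and with zero source, gives the first assertion. By Lemma \ref{rich}, $\{u<w\}$ is covered by the sets $U\cap B'_m\cap\{u<v_m<w\}$, and on each of them $F[u]\le\nu+F[v_m]\le F[w]$.
\end{proof}

\begin{proposition}\label{crit}
If every cluster point of $(V[\psi_j])$ represents $P$, then $\psi_j$ converges to $P$.
\end{proposition}
\begin{proof}
Whenever we extract a subsequence we may assume that $V[\psi_j]$ converges along it. By \eqref{same}, we can then use Lemma \ref{twosides} with $S_P$ in place of $S_V$. Property (a) follows at once.

For (c), note that $\underline u\le u_j\le h$, where $h$ is the harmonic extension of $\varphi$. Any cluster point $u$ of $(u_j)$ therefore has boundary values $\varphi$, and belongs to $S_P(\Omega,\nu)$ by (a). If $w\in S_P(\Omega,\nu)$ has boundary values $\varphi$, then $w\le u$ by Lemmas \ref{twosides}(ii) and \ref{comp}(iii). This identifies $u$, and the whole sequence converges.

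For (b), choose $\tilde B=B_R(y)$ with $B\subset\subset\tilde B\subset\subset U$. Let $A>0$ be such that $\underline w:=w+A(|x-y|^2-R^2)\le\ell$ on $\overline B$. Let $w^\e>w$ be the mollification of $w$ at scale $\e$, plus $\e$. We apply Lemma \ref{env} in $\tilde B$, with $h\equiv\sup_{\tilde B}w^\e$ and with the obstacle $\min\{w^\e,\psi_j+I_{\overline B}\}$. We obtain functions $u_j^\e$ with $\underline w\le u^\e_j\le w^\e$, whose restrictions belong to $S_{\psi_j}(B,\nu)$.

Let $u$ be the limit of a subsequence of $(u_j^\e)_j$, and let $U'\subset\subset\{u<w^\e\}$. By Hartogs' lemma, eventually $u_j^\e<w^\e$ in $U'$, so that $F[u_j^\e]=\nu$ in $U'\cap\{u_j^\e<\psi_j\}$. Since $\{u<w\}\subset\{u<w^\e\}$, Lemma \ref{twosides}(ii) gives $F[u]\le F[w]$ on $\{u<w\}$. By Lemma \ref{comp}(iii), $w\le u\le w^\e$. Hence
$$
\limsup_j\|u_j^\e-w\|_{L^1(\tilde B)}\le\|w^\e-w\|_{L^1(\tilde B)},
$$
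and a diagonal argument proves (b).
\end{proof}

\subsection{Periodic arrays of concentric balls}

Set $\kappa:=\binom nk\omega_n$, where $\omega_n$ is the volume of the unit ball, and
\begin{equation}\label{Gamma}
\Gamma(r):=-\frac{r^{2-n/k}}{n/k-2}\quad\text{if }k<\frac n2,\qquad\Gamma(r):=\log r\quad\text{if }k=\frac n2 .
\end{equation}
Thus $\Gamma'(r)=r^{1-n/k}$. If $\eta$ is locally Lipschitz on $[0,\infty)$ and $r^{n/k-1}\eta'(r)$ is nonnegative and nondecreasing, then $\eta(|x|)$ is $k$-convex and
\begin{equation}\label{radial}
F[\eta(|x|)](\{|x|\le r\})=\kappa\,r^{n-k}\eta'(r+)^k .
\end{equation}
For smooth radial functions this is a direct computation, the eigenvalues of the Hessian being $\eta''$ and $\eta'/r$. The general case follows by approximation and (P2).

We call $g$ \emph{simple} if
\begin{equation}\label{simple}
g(x,t)=\max_{1\le i\le N}c_i(x)(t-s_i(x))_+,\qquad c_i\ge0,\quad s_i\ge\ell,
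\end{equation}
with $c_i,s_i\in C(\overline\Omega)$. For $\delta>0$ let $\e_\delta:=(\delta^n/\kappa)^{1/k}$. For $y\in\delta\ZZ^n\cap\Omega$ with $c_i(y)>0$, define $r_{i,y}$ by
$$
\e_\delta\,c_i(y)\,\Gamma(r_{i,y})=-1 .
$$
These radii are $o(\delta)$, uniformly in $y$. Let $K^i_\delta$ be the union of the balls $\overline B_{r_{i,y}}(y)$, and consider the obstacle $\psi_\delta:=\min_i(s_i+I_{K_\delta^i})$.

\begin{lemma}\label{balls}
Let $u_\delta\to u$ in $\Phi(U)$ along a sequence $\delta\to0$.
\begin{itemize}
\item[\rm(i)] If $u_\delta\le\psi_\delta$ q.e., then $F[u]\ge g(x,u)^k\,dx$.
\item[\rm(ii)] If $\tau_\delta\le F[u_\delta]$ is concentrated on $\{u_\delta\ge\psi_\delta\}$ and $\tau_\delta\wto\tau$, then $\tau\le g(x,u)^k\,dx$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) It suffices to treat one index $i$, which we omit. We use radial test functions, as in \cite{CM}, superposed on a paraboloid in order to preserve $k$-convexity. Fix $b>0$ and set $a_y:=b\,\e_\delta c(y)$ and $\rho_y:=(a_y/A)^{k/n}$. We choose $A$, independent of $\delta$, so large that $\rho_y\le\delta/3$. Since $a_y=b/|\Gamma(r_y)|$ and $r^{n/k}\Gamma(r)\to0$ as $r\to0$, we have $r_y<\rho_y$ for small $\delta$. Define
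$$
\theta_y(r):=-\int_{\max\{r,r_y\}}^\infty(a_y\rho^{1-n/k}-A\rho)_+\,d\rho,\qquad v_\delta(x):=\frac A2|x|^2+\sum_y\theta_y(|x-y|).
$$
Then $\theta_y(r)=0$ for $r\ge\rho_y$, while $0\ge\theta_y(r)\ge a_y\Gamma(\max\{r,r_y\})\ge-b$ for $r\le\rho_y$.

In $B_{\delta/2}(y)$ the function $v_\delta$ is, up to an affine function, radial about $y$. Its radial derivative is $Ar$ for $r<r_y$ and $\max\{Ar,a_yr^{1-n/k}\}$ for $r>r_y$. Hence $v_\delta$ is $k$-convex, and by \eqref{radial}
$$
F[v_\delta](\overline B_{r_y}(y))=\kappa a_y^k=b^kc(y)^k\delta^n .
$$
So the restrictions of $F[v_\delta]$ to $K_\delta$ converge weakly to $b^kc^k\,dx$. Moreover $v_\delta\to v:=\frac A2|x|^2$ in $\Phi(\Omega)$, because $\e_\delta\Gamma(\sigma\delta)\to0$ for every $\sigma>0$.

Let $d\in\mathbb Q$. In the open set $U\cap\{v+d-b>s\}$ we have $u_\delta\le s<v_\delta+d$ q.e.\ on $K_\delta$. By Lemma \ref{stab}, $F[u]\ge b^kc^k\,dx$ on $\{s+b<v+d<u\}$. The union of these sets is $\{u-s>b\}$. Taking the supremum over rational $b$, we get $F[u]\ge c^k(u-s)_+^k\,dx$.

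(ii) Let $B\subset\subset U$, $t>\max_{\overline B}u$, and $\gamma>\max_i\max_{x,y\in\overline B}c_i(y)(t-s_i(x))_+$. Let $Q\subset\subset B$ be an open cube. For each lattice point $y$ whose balls meet $Q$, set
$$
\pi_y(x):=\max\big\{t+\e_\delta\gamma\,\Gamma(|x-y|),\ \min\ell-1\big\}.
$$
On $\overline B_{r_{i,y}}(y)$ we have $\pi_y<s_i$, since $t-\gamma/c_i(y)<s_i$ there. Hence $\pi_y<u_\delta$ holds $\tau_\delta$-a.e.\ on the balls centred at $y$. For small $\delta$, uniformly in $y$, Hartogs' lemma gives $\pi_y>u_\delta$ near $\partial B$. By Lemma \ref{comp}(ii) and \eqref{radial}, the $\tau_\delta$-measure of the union of the balls centred at $y$ is at most $F[\pi_y](B)\le\gamma^k\delta^n$.

Summing over $y$ we find $\tau(Q)\le\gamma^k|Q|$, and so $\tau\le\gamma^k\,dx$ in $B$. As $B$ shrinks to a point $x$, we can let $\gamma$ tend to $g(x,u(x))$, by the upper semicontinuity of $u$. Lebesgue's differentiation theorem concludes the proof.
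\end{proof}

\section{Proof of Theorems \ref{th:comp}, \ref{th:dens} and \ref{th:holes}}

\begin{proof}[Proof of Theorem \ref{th:comp}]
We pass to a subsequence such that $V[\psi_j]\to V=(v_m)$.

\medskip\noindent{\bf Step 1.} We construct a relaxed obstacle represented by $V$. Let
$$
\lambda:=\sum_m\frac{2^{-m}F[v_m]}{1+F[v_m](B_m)},
$$
which is finite and diffuse. Write $F[v_m]=\gamma_m^k\lambda$, where $\gamma_m\ge0$ is a finite Borel function, and $\gamma_m\equiv0$ if $F[v_m]=0$.

Let $\vartheta\in(0,1)$ be rational. In $B_i'\cap B_{i'}'\cap B_m$ we apply Theorem \ref{mink} to $\vartheta v_i[\psi_j]$, $(1-\vartheta)v_{i'}[\psi_j]$ and $v_m[\psi_j]$, with $\tau_j=F[v_m[\psi_j]]$. This is possible because the sum of the first two functions is at most $\psi_j$ q.e., while $\tau_j$ is concentrated on $\{v_m[\psi_j]\ge\psi_j\}$. We obtain a $\lambda$-null set $Z$ such that, for all $i,i',m,\vartheta$ and all $x\in(B_i'\cap B_{i'}'\cap B_m)\setminus Z$,
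\begin{equation}\label{three}
v_m(x)<\vartheta v_i(x)+(1-\vartheta)v_{i'}(x)\quad\Longrightarrow\quad \gamma_m(x)\le\vartheta\gamma_i(x)+(1-\vartheta)\gamma_{i'}(x).
\end{equation}

Let $H(x)\subset\rr^2$ be the convex hull of the points $(v_i(x),\gamma_i(x))$, where $i$ ranges over the indices with $x\in B_i'$. Set
$$
\tilde g(x,t):=\inf\{b:\ (s,b)\in H(x),\ s>t\},\qquad g(x,t):=\sup_{t'<t}\tilde g(x,t'),
$$
with $\inf\emptyset=+\infty$. Every point of $H(x)$ lies on, or vertically above, a segment joining two of the generating points. So the infimum may be restricted to rational convex combinations of two points, possibly equal. In particular $\tilde g$ and $g$ are Borel functions.

The function $\tilde g(x,\cdot)$ is convex and nondecreasing, hence $g$ satisfies ({\bf C}). If $t<\ell(x)$, there is $m$ with $x\in B_m'$ and $t<t_m<\min_{\overline{B_m}}\ell$. Then $v_m\equiv t_m$ and $\gamma_m\equiv0$, so $\tilde g(x,t)=0$. This proves ({\bf Z}).

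By construction $g(x,v_m(x))\le\gamma_m(x)$ for $x\in B_m'$, which is (R1). By \eqref{three},
\begin{equation}\label{above}
g(x,t)\ge\tilde g(x,v_m(x))\ge\gamma_m(x)\quad\text{for }x\in B_m\setminus Z\text{ and }t>v_m(x),
\end{equation}
which implies (R2). By Proposition \ref{crit}, $\psi_j$ converges to $P=(\lambda,g)$.

\medskip\noindent{\bf Step 2.} We prove \eqref{eq}. By the definition of $g$, $\chi(x)=\sup\{v_i(x):x\in B_i'\}$. By \eqref{same} and Lemma \ref{rich}, every element of $S_P(\Omega,\nu)$ is at most $\chi$.

Let $t$ be rational and $u(x)<t<\chi(x)$. There is $i$ with $x\in B_i'$ and $v_i(x)>t$, and $v_i\in S_V(B_i',0)$ by Lemma \ref{twosides}(i). Lemma \ref{rich} then gives $m$ with $x\in B'_m$ and $u(x)<v_m(x)<t$. On $B_m'\cap\{u<v_m<t\}$, Lemma \ref{twosides}(ii) and \eqref{above} give
$$
F[u]\le\nu+\gamma_m^k\lambda\le\nu+g(x,t)^k\lambda .
$$
Hence $F[u]\le\nu+g(x,t)^k\lambda$ on $\{u<t<\chi\}$. The convex function $g(x,\cdot)$ is finite, and thus continuous, on $(-\infty,\chi(x))$. Taking the infimum over $t$ we get $F[u]\le\nu+g(x,u)^k\lambda$ on $\{u<\chi\}$. The opposite inequality holds because $u\in S_P(\Omega,\nu)$.

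Finally, let $u'\in S_P(\Omega,\nu)$ have boundary values $\varphi$ and satisfy \eqref{eq}. Then $u'\le u$ by (c), and $F[u']\le F[u]$ on $\{u'<u\}\subset\{u'<\chi\}$. By Lemma \ref{comp}(iii), $u'=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dens}]
Let $\mathcal V_0\subset\mathcal V$ be the closure of the families $V[\psi]$, where $\psi$ is $+\infty$ outside a finite union of disjoint closed balls in $\Omega$. By Proposition \ref{crit}, it suffices to find $V\in\mathcal V_0$ which represents the given pair $P=(\lambda,g)$. Let $w$ be given by Lemma \ref{diffuse}. Absorbing the density into $g$, we may assume that $\lambda=F[w]$.

We say that $V$ \emph{solves} a pair $(\sigma,f)$ if
\begin{equation}\label{solves}
\mathbf 1_{B_m'}f(x,v_m)^k\sigma\le F[v_m]\le f(x,v_m)^k\sigma\quad\text{in }B_m,\text{ for every }m.
\end{equation}

\noindent{\bf Step 1.} Let $f$ be simple, with coefficients $c_i\in C_c(\Omega)$, and let $\psi_\delta$ be the associated obstacles. By Lemma \ref{balls}, any cluster point of $V[\psi_\delta]$ as $\delta\to0$ solves $(dx,f)$. It belongs to $\mathcal V_0$.

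\medskip\noindent{\bf Step 2.} Let $w_N\downarrow w$ be mollifications. For $f$ as in Step 1, the function $S_k(D^2w_N)^{1/k}f$ is of the same type. So there is $V^N\in\mathcal V_0$ which solves $(F[w_N],f)$, and we may assume that $V^N\to V$. Since $f$ is continuous, and Lipschitz in $t$, Lemmas \ref{conv} and \ref{qc} give
$$
f(x,v_m^N)^kF[w_N]\wto f(x,v_m)^k\lambda\quad\text{in }B_m .
$$
By (P2), $V$ solves $(\lambda,f)$.

Now let $f$ be of the form \eqref{simple} with bounded Borel coefficients. We approximate these, boundedly and $\lambda$-a.e., by coefficients as in Step 1. Along a subsequence the corresponding functions $v_m$ converge in $L^1_\loc(B_m;\lambda)$, by Lemma \ref{conv}. So \eqref{solves} passes to the limit again, and some element of $\mathcal V_0$ solves $(\lambda,f)$.

\medskip\noindent{\bf Step 3.} For rational $c>0$ let $s_c(x):=\sup_{t\in\mathbb Q}(t-g(x,t)/c)\in[\ell(x),+\infty]$. By left continuity, $c\,s_c(x)$ is the Legendre transform of $g(x,\cdot)$ at $c$. Hence ({\bf C}) and ({\bf Z}) give
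$$
g(x,t)=\sup_{c,L}\ c\,\mathbf 1_{\{s_c\le L\}}(x)\big(t-\min\{s_c(x),L\}\big)_+,
$$
where $L$ runs over the integers larger than $\max\ell$. Thus $g$ is the pointwise limit of an increasing sequence $g_N$ of the form \eqref{simple} with bounded Borel coefficients.

Let $V^N\in\mathcal V_0$ solve $(\lambda,g_N)$, and assume that $V^N\to V$. For $N\ge N_0$ we have $F[v_m^N]\ge g_{N_0}(x,v^N_m)^k\lambda$ in $B_m'$. We let $N\to\infty$, using Lemma \ref{conv}, and then $N_0\to\infty$. This gives (R1). If $u\in S_P(U,\nu)$, then on $U\cap B_m\cap\{u>v_m^N\}$
$$
F[u]\ge\nu+g_N(x,v_m^N)^k\lambda\ge\nu+F[v^N_m].
$$
Lemma \ref{stab}, applied to the constant sequence $u$ and to $(v_m^N)_N$, gives (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:holes}]
Set $\psi_j:=\psi+I_{K_j}$ and $P:=P(\mu,\psi)$. Recall that $F[p_j]$ is concentrated on $K_j$, that $p_j\ge q$, and that $p_j=q$ q.e.\ on $K_j$. Below, $s>0$ and $d$ are rational numbers, and $u_j\to u$ is any convergent sequence in $\Phi(U)$.

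\medskip\noindent{\bf Step 1.} If $u_j\in S_{\psi_j}(U,\nu)$, then $u\in S_P(U,\nu)$.

Indeed, in the open set $U\cap\{\psi<sq+d\}$ we have $u_j\le sp_j+d$ q.e.\ on $K_j$. By Lemma \ref{stab}, $F[u]\ge\nu+s^kF[p]$ on $\{\psi-sq<d<u-sp\}$. The union of these sets over $d$ is $\{u-\psi>sz\}$. Since also $F[u]\ge\nu$ in $U$, the claim follows by taking the supremum over $s$.

\medskip\noindent{\bf Step 2.} If $\tau_j\le F[u_j]$ is concentrated on $K_j\cap\{u_j\ge\psi\}$ and $\tau_j\wto\tau$, then
\begin{equation}\label{upper}
\tau\le(u-\psi)_+^k\mu\ \text{ on }\{z>0\},\qquad\tau=0\ \text{ on }\{u<\psi\}.
\end{equation}

Indeed, in $U\cap\{sq+d<\psi\}$ the measure $\tau_j$ is concentrated on $\{sp_j+d\le u_j\}$. By Lemma \ref{stab}, $\tau\le s^kF[p]$ on $\{u-sp<d<\psi-sq\}$, and hence on $\{u-\psi<sz\}$. We get \eqref{upper} by taking the infimum over $s$.

\medskip\noindent{\bf Step 3.} Every $w\in S_P(U,\nu)$ satisfies $w\le\psi$ on $U\cap\{z=0\}$.

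Suppose that $z(x_0)=0$ and $w(x_0)>\psi(x_0)$. Choose $B=B_r(x_0)\subset\subset U$ such that $c:=\max_{\overline B}\psi<w(x_0)$. Let $L$ be the affine function $q-|x-x_0|^2$, and let $\tilde w:=L+\e(w-c)$, where $\e>0$ is such that $\e(w-c)\le r^2$ in $B$. Since $p\ge q$, we have $\liminf_{x\to\partial B}(p-\tilde w)\ge0$. On $\{p<\tilde w\}$ we have $\e(w-\psi)>p-L\ge z$, and therefore
$$
F[\tilde w]=\e^kF[w]\ge\e^k(w-\psi)^k_+z^{-k}F[p]\ge F[p].
$$
By Lemma \ref{comp}(iii), $\tilde w(x_0)\le p(x_0)=L(x_0)$. This means $w(x_0)\le c$, a contradiction.

\medskip\noindent{\bf Step 4.} Let $V$ be a cluster point of $(V[\psi_j])$. Step 1, applied to $v_m[\psi_j]$ in $B_m'$, gives (R1). Let $w\in S_P(U,\nu)$, and apply Step 2 to $v_m[\psi_j]$ with $\tau_j=F[v_m[\psi_j]]$. On $\{w>v_m\}\cap\{z>0\}$ we get $F[v_m]\le(w-\psi)^k_+\mu$. On $\{w>v_m\}\cap\{z=0\}$ we have $v_m<\psi$ by Step 3, so $F[v_m]=0$ there. This proves (R2), and Proposition \ref{crit} shows that $\psi_j$ converges to $P$. Steps 1--3, applied to the solutions of \eqref{obst} with $\tau_j=F[u_j]-\nu$, give \eqref{eqholes}.

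\medskip\noindent{\bf Step 5.} Let $\mu_0=c^k\lambda\in\mathcal M$. We apply the proof of Theorem \ref{th:dens} to $P(\mu_0,0)$. After the reduction to $\lambda=F[w]$ we may take $g_N=\min\{c,N\}t_+$. Then only simple functions with one term and with $s_1=0$ are needed, so all the obstacles have the form $I_K$. We obtain finite unions of disjoint closed balls $K_j$ such that $V[I_{K_j}]\to V$ and $V$ represents $P(\mu_0,0)$.

We pass to a subsequence along which $p_j$ converges, and define $\mu$ by \eqref{mu}. By Step 4, $V$ also represents $P(\mu,0)$. By \eqref{same}, $P(\mu,0)$ and $P(\mu_0,0)$ have the same subsolutions. Now, for any $\mu'\in\mathcal M$, a function $w$ belongs to $S_{P(\mu',\psi)}(U,\nu)$ if and only if $w-d\in S_{P(\mu',0)}(U\cap\{\psi<d\},\nu)$ for all rational $d$. So $P(\mu,\psi)$ and $P(\mu_0,\psi)$ have the same subsolutions for every $\psi$, and the last assertion follows from the first.
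\end{proof}

\section{The scaling regimes for periodic perforations}

We finally compute $\mu$ in the periodic case. Let $0<r_\delta<\delta/2$ and
$$
K_\delta:=\Omega\cap\bigcup_{y\in\delta\ZZ^n}\overline B_{r_\delta}(y).
$$
Assume that the limit $\beta:=\lim_{\delta\to0}\kappa\,\delta^{-n}|\Gamma(r_\delta)|^{-k}\in[0,+\infty]$ exists. By \eqref{Gamma},
$$
\beta=\kappa\Big(\frac nk-2\Big)^k\lim_{\delta\to0}\frac{r_\delta^{\,n-2k}}{\delta^n}\quad\text{if }k<\frac n2,\qquad
\beta=\kappa\lim_{\delta\to0}\big(\delta^2|\log r_\delta|\big)^{-k}\quad\text{if }k=\frac n2 .
$$

\begin{theorem}\label{th:per}
For every $\psi\in C(\overline\Omega)$ the obstacles $\psi+I_{K_\delta}$ converge to $P(\beta\,dx,\psi)$ as $\delta\to0$. If $\beta<+\infty$, the limit of the solutions satisfies $F[u]=\nu+\beta(u-\psi)_+^k\,dx$ in $\Omega$.
\end{theorem}
\begin{proof}
Consider the balls of Lemma \ref{balls} for $g=c\,(t-\psi)_+$, with $c>0$ constant. On compact subsets of $\Omega$ and for small $\delta$, their union is contained in $K_\delta$ if $c^k<\beta$, and contains $K_\delta$ if $c^k>\beta$. Hence, for the obstacles $\psi+I_{K_\delta}$, part (i) of that lemma holds with $g^k=\beta(t-\psi)_+^k$, and so does part (ii) if $\beta<+\infty$.

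Let $V$ be a cluster point of $V[\psi+I_{K_\delta}]$. Part (i) gives (R1). If $\beta<+\infty$, part (ii) gives $F[v_m]\le\beta(v_m-\psi)^k_+\,dx$, and hence (R2). If $\beta=+\infty$, every subsolution of the limit problem is at most $\psi$, while $F[v_m]=0$ in $\{v_m<\psi\}$ by Hartogs' lemma. So (R2) holds again. The convergence follows from Proposition \ref{crit}. The equation follows from (c) and from part (ii) with $\tau_\delta=F[u_\delta]-\nu$.
\end{proof}

The three regimes are collected in the table below. For $k=1$ they reduce to those of \cite{CM}.

\begin{center}
\renewcommand\arraystretch{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
 & $k<n/2$ & $k=n/2$ & limit problem\\ \hline
$\beta=0$ & $r_\delta\ll\delta^{\frac n{n-2k}}$ & $|\log r_\delta|\gg\delta^{-2}$ & $F[u]=\nu$\\ \hline
$0<\beta<+\infty$ & $r_\delta\asymp\delta^{\frac n{n-2k}}$ & $|\log r_\delta|\asymp\delta^{-2}$ & $F[u]=\nu+\beta(u-\psi)_+^k\,dx$\\ \hline
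$\beta=+\infty$ & $r_\delta\gg\delta^{\frac n{n-2k}}$ & $|\log r_\delta|\ll\delta^{-2}$ & obstacle $\psi$ on all of $\Omega$\\ \hline
\end{tabular}
\end{center}

\end{document}
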